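# The Guo–Markström density condition forces $k$ disjoint triangles for every $n\ge k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Markström gave a condition on the three edge densities of a tripartite graph with parts of size $n$ that forces $k$ vertex-disjoint triangles when $n\ge 5k+2$. They conjectured that $n>Ck$ suffices for every $C>1$ and all large $n$. We prove that the condition suffices for all $n\ge k\ge1$. Consequently, densities $\alpha\ge\beta\ge\gamma$ force at least $n(\alpha\beta+\gamma-1)/\alpha$ disjoint triangles. For every $n$ and every triple of densities, this determines the guaranteed number of disjoint triangles to within $2$. We also remove the hypothesis $n>240$ from their theorem on triangle factors.

## 1. Introduction

Throughout, $G$ is a tripartite graph with parts $A,B,C$, and $\alpha,\beta,\gamma$ are the edge densities of $G[A,B]$, $G[A,C]$, $G[B,C]$. We call $G$ *$n$-balanced* if $|A|=|B|=|C|=n$. A *packing* is a set of vertex-disjoint triangles, and $\nu(G)$ is the largest size of a packing. A *non-edge* is a pair of non-adjacent vertices in different parts. Its *type* is $AB$, $AC$ or $BC$.

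### Previous results

The following theorem is the only external result used in our proofs.

**Theorem A** (Bondy, Shen, Thomassé and Thomassen [4]). *A tripartite graph with non-empty parts, of any sizes, contains a triangle if*
$$\alpha\beta+\gamma>1,\qquad \alpha\gamma+\beta>1,\qquad \beta\gamma+\alpha>1 .$$

Following Guo and Markström [6], call $(\alpha,\beta,\gamma)$ *$(k,n)$-cyclic* if
$$\delta_1\Big(\delta_2-\frac{k-1}{n}\Big)+\delta_3>1 \tag{1}$$
for all six orderings $(\delta_1,\delta_2,\delta_3)$ of $(\alpha,\beta,\gamma)$.

**Theorem B** (Guo and Markström [6, Theorem 1.3]). *Let $k\ge2$ and $n\ge5k+2$. If the densities of an $n$-balanced graph $G$ are $(k,n)$-cyclic, then $\nu(G)\ge k$.*

They conjectured [6, Conjecture 1.1] that $n\ge 5k+2$ can be replaced by $n>Ck$ for any constant $C>1$, provided $n$ is large. To our knowledge, Theorem B gives the largest range previously known.

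Two weaker bounds were available beyond that range.

- De Silva, Heysse, Kapilow, Schenfisch and Young [5] determined the total number of edges that forces $k$ disjoint triangles. This gives $\nu(G)\ge(\alpha+\beta+\gamma-2)n$.
- As noted in [6], a bound of Aharoni and Howard [1] shows that $\nu(G)/n$ is at least the triangle density of $G$. The minimum triangle density was studied by Baber, Johnson and Talbot [3].

When all three densities equal $\delta\ge3/4$, both bounds give $\nu(G)\ge(3\delta-2)n$.

### New results

Our main theorem proves the conjecture in a stronger form, with no constant $C$ and no assumption that $n$ is large.

**Theorem 1.** *Let $1\le k\le n$. If the densities of an $n$-balanced graph $G$ are $(k,n)$-cyclic, then $G$ contains $k$ vertex-disjoint triangles.*

In fact we show that every *locally optimal* packing, as defined in Section 3, has at least $k$ triangles. So the triangles can be found by local search in polynomial time.

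Theorem 1 solves the extremal problem for all densities, up to an additive error of at most $2$.

**Theorem 2.** *Let $1\ge\alpha\ge\beta\ge\gamma\ge0$ be multiples of $1/n^2$ with $\alpha>0$, and put*
$$\Phi=\max\Big\{0,\ \frac{\alpha\beta+\gamma-1}{\alpha}\Big\}.$$
*Let $\nu_{\min}$ be the minimum of $\nu(G)$ over all $n$-balanced graphs with these densities. Then*
$$\lceil \Phi n\rceil\le\nu_{\min}\le\lceil \Phi n\rceil+2 .$$
*If $\alpha n$ and $\beta n$ are integers, then $\nu_{\min}=\lceil \Phi n\rceil$.*

For example, three densities equal to $0.8$ force $0.55n$ disjoint triangles, whereas the earlier bounds give $0.4n$. Solving $\Phi=c$ with $\alpha=\beta=\gamma$ shows that the asymptotic density threshold for $cn$ disjoint triangles is
$$\tfrac12\Big(c-1+\sqrt{(1-c)^2+4}\Big)\qquad\text{for all }0<c\le 1 .$$
This answers the triangle case of [6, Problem 1.1], which was previously known only for $c\le1/5$.

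For $k=n$, integrality allows a weaker hypothesis than (1). The next statement was proved for $n>240$ in [6, Theorem 1.5], where the assumption $x,y,z<n$ is implicit. We give a short proof for all $n$.

**Theorem 3.** *Let $n\ge 1$, and let $G$ be $n$-balanced with $x,y,z<n$ non-edges of the three types. If*
$$(n-x)(n-y)>z,\qquad (n-x)(n-z)>y,\qquad (n-y)(n-z)>x,$$
*then $\nu(G)=n$.*

### Method and credit

Exchange arguments on a maximum packing, with a secondary extremal choice, are standard; see for instance [2]. The plan of applying Theorem A to a large triangle-free subgraph comes from [6], as does the construction in Section 5.

The new step is a dichotomy. A triangle that meets sufficiently many non-edges, suitably spread over the three types, can be deleted by induction. If the packing has no such triangle, then the uncovered vertices, together with the vertices that a single swap can uncover, induce a triangle-free graph. That graph turns out to be dense enough to contradict Theorem A.

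## 2. The density condition

Let $G$ be $n$-balanced, with $x,y,z$ non-edges of types $AB,AC,BC$ respectively. For an integer $1\le d\le n$, call $G$ **$d$-dense** if
$$z<\Big(1-\frac{x}{n^2}\Big)(dn-y) \tag{2}$$
holds, together with the five inequalities obtained by permuting $x,y,z$.

Multiplying (1) by $n^2$ shows that the densities are $(k,n)$-cyclic exactly when $G$ is $(n-k+1)$-dense. A $d$-dense graph is also $d'$-dense for $d\le d'\le n$. The definition is symmetric in the three parts.

We write
$$X=dn-x,\qquad Y=dn-y,\qquad m=\min\{X,Y\}.$$

**Lemma 4.** *If $G$ is $d$-dense, then $z<m\le dn$, and*
$$XY+t(t-d)\,m>t^2z\qquad\text{for all }0<t\le n. \tag{3}$$

*Proof.* Since $z\ge 0$ and $0\le1-x/n^2\le1$, inequality (2) gives $y+z<dn$. By symmetry, any two of $x,y,z$ have sum less than $dn$. Hence $z<m\le dn$ and $X+Y>dn$. In particular $M:=\max\{X,Y\}>dn/2$.

Let $h(t)=1-d/t+M/t^2$. Then $h'(t)=(dt-2M)/t^3<0$ on $(0,n]$. Therefore
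$$m\,h(t)\ge m\,h(n)=\big(dn-\max\{x,y\}\big)\Big(1-\frac{\min\{x,y\}}{n^2}\Big)>z,$$
where the last step is one of the six defining inequalities. Multiplying by $t^2$ and using $mM=XY$ gives (3). ∎

For a triangle $T$, let $\xi,\eta,\zeta$ be the numbers of non-edges of types $AB,AC,BC$ that have an end in $T$. With $d$ fixed, call $T$ **heavy** if
$$\xi+\eta\ge d,\qquad \xi+\zeta\ge d,\qquad \eta+\zeta\ge d,\qquad \xi+\eta+\zeta\ge2d .$$

**Lemma 5.** *If $G$ is $d$-dense, $d<n$, and $T$ is a heavy triangle, then the $(n-1)$-balanced graph $G-V(T)$ is $d$-dense.*

*Proof.* Put $t=n-1\ge d$, and let $x',y',z'$ be the non-edge counts of $G-V(T)$. Put $X'=dt-x'$ and $Y'=dt-y'$. The hypotheses are symmetric in the parts, so it suffices to prove $z'<(1-x'/t^2)Y'$.

Let $\xi_0=\min\{\xi,d\}$, and define $\eta_0,\zeta_0$ likewise. We claim that $\xi_0+\eta_0+\zeta_0\ge2d$. This is clear if none of $\xi,\eta,\zeta$ exceeds $d$. If, say, $\xi>d$, it follows from $\eta_0+\zeta_0\ge\min\{\eta+\zeta,d\}=d$.

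Put $u=d-\xi_0\ge0$ and $v=d-\eta_0\ge0$. Then $u+v\le\zeta_0\le\zeta$, and so
$$X'\ge X-u,\qquad Y'\ge Y-v,\qquad 0\le z'\le z-u-v .$$
By Lemma 4, $Y'\ge Y-v>z-v\ge0$. Also $Y'\le dt\le t^2$.

Define
$$\rho=\min\Big\{1,\ \frac{X+t(t-d)}{t^2}\Big\}\in(0,1].$$
Lemma 4 gives both $Y>z$ and $(X+t(t-d))Y\ge XY+t(t-d)m>t^2z$. Hence $\rho Y>z$. Moreover,
$$1-\frac{x'}{t^2}=\frac{X'+t(t-d)}{t^2}\ge\rho-\frac{u}{t^2}.$$
Using $0<Y'\le t^2$ and $0<\rho\le1$, we conclude that
$$\Big(1-\frac{x'}{t^2}\Big)Y'\ \ge\ \rho Y'-u\ \ge\ \rho Y-v-u\ >\ z-u-v\ \ge\ z'. \qquad ∎$$

## 3. Locally optimal packings

Write $e(v,U)$ for the number of neighbours of $v$ in a set $U$. Write $\bar e(v,U)$ for the number of non-edges between $v$ and $U$.

Let $\mathcal T$ be a packing and let $R$ be its set of uncovered vertices. Call $\mathcal T$ **locally optimal** if the following two conditions hold.

- **(L1)** For $0\le j\le3$, the union of $R$ and any $j$ triangles of $\mathcal T$ does not span $j+1$ disjoint triangles.
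- **(L2)** If $v\in T\in\mathcal T$, $r\in R$, and $T-v+r$ is a triangle, then $e(v,R)\le e(r,R)$.

In (L2), the vertices $v$ and $r$ lie in the same part. Swapping them therefore changes the number of edges inside the uncovered set by $e(v,R)-e(r,R)$.

So a violation of either condition lets us increase the pair $(|\mathcal T|,\,|E(G[R])|)$ lexicographically. This pair takes $O(n^3)$ values. Hence locally optimal packings exist, and one can be found in polynomial time.

If $\mathcal T$ is locally optimal in $G$ and $T\in\mathcal T$, then $\mathcal T\setminus\{T\}$ is locally optimal in $G-V(T)$, with the same uncovered set.

Call a vertex $v\in T\in\mathcal T$ **replaceable** if there is a vertex $v^*\in R$ such that $T-v+v^*$ is a triangle. Fix one such $v^*$ for each replaceable $v$, and put
$$W=R\cup\{\text{replaceable vertices}\}.$$

**Lemma 6.** *Let $G$ be $n$-balanced, and let $\mathcal T$ be a locally optimal packing of size $n-d$, where $d\ge1$. Suppose that no triangle of $\mathcal T$ is heavy. Then:*

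1. *$G[W]$ is triangle-free.*
2. *Every $T\in\mathcal T$ has exactly one or exactly two replaceable vertices.*
3. *If the only replaceable vertex of $T$ lies in $C$, then at least $d$ non-edges of type $AB$ join $R$ to the other two vertices of $T$. The analogous statements hold for $A$ and $B$.*

*Proof.* Let $A_0,B_0,C_0$ be the parts of $R$. Each has size $d$. When we write a triangle as $abc$, we mean $a\in A$, $b\in B$, $c\in C$.

We first show:

$(*)$ *Every triangle of $G[W]$ shares at least two vertices with some member of $\mathcal T$.*

Suppose that a triangle $S\subseteq W$ meets each member of $\mathcal T$ in at most one vertex. For each $v\in S\setminus R$, replace $v$ by $v^*$ in the member of $\mathcal T$ containing it. The vertices $v^*$ lie in different parts, so they are distinct. No $v^*$ lies in $S$, because the only vertex of $S$ in its part is $v$. Thus the $j\le3$ modified triangles, together with $S$, are $j+1$ disjoint triangles. This contradicts (L1) and proves $(*)$.

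*Part 1.* Suppose that $G[W]$ contains a triangle. By $(*)$ and symmetry, we may assume that it is $a'bc$, where $T=abc\in\mathcal T$. Possibly $a'=a$.

We claim that no vertex of $T$ forms a triangle with two vertices of $R$. For $b$ and $c$, which lie in $W$, this follows from $(*)$. If $a'=a$ or $a'\in R$, then $a\in W$, so $(*)$ applies to $a$ as well. Otherwise $a'$ is a replaceable vertex of another triangle $T'\in\mathcal T$. If $ab_0c_0$ were a triangle with $b_0,c_0\in R$, then
$$ab_0c_0,\qquad a'bc,\qquad T'-a'+(a')^*$$
would be three disjoint triangles in $R\cup T\cup T'$, contradicting (L1). This proves the claim.

The vertex $b^*\in B_0$ is adjacent to $a$ and $c$. By the claim, each neighbour of $b^*$ in $A_0$ is a non-neighbour of $c$, and each neighbour of $b^*$ in $C_0$ is a non-neighbour of $a$. By (L2),
$$2d-\bar e(b,A_0)-\bar e(b,C_0)=e(b,R)\le e(b^*,R)\le\bar e(c,A_0)+\bar e(a,C_0)\le\eta .$$
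Now $\bar e(b,A_0)\le\min\{\xi,d\}$ and $\bar e(b,C_0)\le\min\{\zeta,d\}$. Hence
$$\min\{\xi,d\}+\eta+\min\{\zeta,d\}\ge2d .$$
This gives $\xi+\eta+\zeta\ge2d$, $\xi+\eta\ge d$ and $\eta+\zeta\ge d$. The same argument with the roles of $b$ and $c$ exchanged gives $\xi+\zeta\ge d$. So $T$ is heavy, a contradiction.

*Parts 2 and 3.* Let $T=abc\in\mathcal T$. By Part 1, at most two of its vertices are replaceable. Suppose that two of them, say $a$ and $b$, are not replaceable. Then every vertex of $A_0$ misses $b$ or $c$, and every vertex of $B_0$ misses $a$ or $c$. Thus
$$\bar e(b,A_0)+\bar e(c,A_0)\ge d,\qquad \bar e(a,B_0)+\bar e(c,B_0)\ge d. \tag{4}$$
It follows that $\xi+\eta\ge d$, $\xi+\zeta\ge d$ and $\xi+\eta+\zeta\ge2d$. Since $T$ is not heavy, we must have $\eta+\zeta<d$.

In particular $\bar e(a,C_0)+\bar e(b,C_0)<d$. So some vertex of $C_0$ is adjacent to both $a$ and $b$, and $c$ is replaceable. This proves Part 2. Adding the inequalities in (4) gives
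$$\bar e(b,A_0)+\bar e(a,B_0)\ge2d-\eta-\zeta>d,$$
which proves Part 3. ∎

## 4. Proof of Theorem 1

**Proposition 7.** *If $G$ is $n$-balanced and $d$-dense, where $1\le d\le n$, then no locally optimal packing has size $n-d$.*

This implies Theorem 1. Indeed, under the hypothesis of that theorem $G$ is $(n-k+1)$-dense. Suppose that a locally optimal packing $\mathcal T$ had at most $k-1$ triangles. Then $d=n-|\mathcal T|\ge n-k+1$, so $G$ would be $d$-dense, contradicting the proposition.

*Proof of Proposition 7.* Fix $d$, and take a counterexample $(G,\mathcal T)$ with $n$ minimal. If some $T\in\mathcal T$ is heavy, then $d<n$, and by Lemma 5 the pair $(G-V(T),\mathcal T\setminus\{T\})$ is a smaller counterexample. So no triangle of $\mathcal T$ is heavy, and Lemma 6 applies. This includes the case $\mathcal T=\emptyset$.

We show that $G[W]$ satisfies the hypothesis of Theorem A, contradicting Lemma 6(1).

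**The parts of $W$.** For $U\in\{A,B,C\}$, define:

- $q_U$, the number of triangles of $\mathcal T$ whose only replaceable vertex lies in $U$;
- $s_U$, the number of triangles of $\mathcal T$ whose only non-replaceable vertex lies in $U$.

By Lemma 6(2),
$$n=d+q_A+q_B+q_C+s_A+s_B+s_C .$$
The parts of $W$ are non-empty and have sizes
$$n_A=d+q_A+s_B+s_C,\qquad n_B=d+q_B+s_A+s_C,\qquad n_C=d+q_C+s_A+s_B .$$

Let $x_W,y_W,z_W$ be the non-edge counts of $G[W]$. Each non-edge supplied by Lemma 6(3) for a triangle $T$ has one end in $R$ and the other in $T\setminus W$. These non-edges are therefore distinct for distinct $T$, and none lies inside $W$. Hence
$$x_W\le x-dq_C,\qquad y_W\le y-dq_B,\qquad z_W\le z-dq_A . \tag{5}$$

**Edge counts.** Let $P=n_An_B-x_W$ and $Q=n_An_C-y_W$. These are the numbers of edges of $G[W]$ between $A$ and $B$, and between $A$ and $C$. Put $t=n_A$.

We have $n_A=(d+s_C)+(q_A+s_B)$ and $n_B=(d+s_C)+(q_B+s_A)$. The three distinct bracketed terms sum to $n-q_C$. Thus
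$$n_An_B=(d+s_C)(n-q_C)+(q_A+s_B)(q_B+s_A).$$
Using (5) and $n-q_C\ge t$, we obtain
$$P\ \ge\ X+s_C(n-q_C)+(q_A+s_B)(q_B+s_A)\ \ge\ X+ts_C+q_A(q_B+s_A).$$
Exchanging $B$ and $C$ gives
$$Q\ \ge\ Y+ts_B+q_A(q_C+s_A).$$
In particular $P\ge X$ and $Q\ge Y$. Since $s_B+s_C=t-d-q_A$ and $q_B+q_C+s_A=n-t$, we also have
$$(P-X)+(Q-Y)\ \ge\ t(t-d-q_A)+q_A(n-t)\ =\ t(t-d)-q_A(2t-n).$$

**The density inequality.** Since $X,Y\ge m>0$ and $0<t\le n$, Lemma 4 gives
$$\begin{aligned}
PQ&\ge XY+m\big[(P-X)+(Q-Y)\big]\\
&\ge XY+t(t-d)\,m-q_A\,m\,(2t-n)\\
&> t^2z-q_A\,m\,(2t-n).
\end{aligned}$$
Now $2t-n\le t^2/n$ and $0<m\le dn$, so $m(2t-n)\le dt^2$. Together with (5), this yields
$$PQ>t^2(z-dq_A)\ge n_A^2\,z_W .$$
Dividing by $n_A^2n_Bn_C$ gives
$$\frac{P}{n_An_B}\cdot\frac{Q}{n_An_C}+\Big(1-\frac{z_W}{n_Bn_C}\Big)>1 .$$

This is the first inequality of Theorem A for $G[W]$. We assumed nothing about the order of the parts, so the other two follow by symmetry. Hence $G[W]$ contains a triangle, which is the required contradiction. ∎

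## 5. Proof of Theorem 2

**Lower bound.** We may assume $\Phi>0$. Put $k=\lceil\Phi n\rceil$ and $\theta=(k-1)/n$. Then $1\le k\le n$ and $0\le\theta<\Phi$.

For any ordering $(\delta_1,\delta_2,\delta_3)$ of the densities,
$$\delta_1\delta_2+\delta_3=(1-\delta_1)(1-\delta_2)+\alpha+\beta+\gamma-1\ge\alpha\beta+\gamma,$$
because $\alpha$ and $\beta$ are the two largest. Since $\delta_1\le\alpha$, it follows that
$$\delta_1(\delta_2-\theta)+\delta_3\ \ge\ \alpha\beta+\gamma-\alpha\theta\ >\ 1 .$$
So the densities are $(k,n)$-cyclic, and Theorem 1 gives $\nu(G)\ge k$.

**Upper bound.** We round the construction in [6]. Put $w=\min\{1-\gamma,\alpha\beta\}\,n^2$, so that
$$\Phi n=\beta n-\frac{w}{\alpha n}.$$
Let $p=\lceil\alpha n\rceil$, $q=\lceil\beta n\rceil$ and $r=\lfloor w/p\rfloor$. Note that $r\le q$. Choose $B_1\subseteq B$ with $|B_1|=p$, and choose $C_2\subseteq C_1\subseteq C$ with $|C_1|=q$ and $|C_2|=r$.

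Join $A$ completely to $B_1\cup C_1$. Include all edges between $B$ and $C$ except those between $B_1$ and $C_2$. The three densities are at least $\alpha,\beta,\gamma$ respectively, and we delete edges to make them exact. Every triangle has a vertex in $C_1\setminus C_2$. Hence $\nu_{\min}\le q-r$.

If $\alpha n$ and $\beta n$ are integers, then $q-r=\lceil\Phi n\rceil$. In general $w\le\alpha^2n^2\le\alpha np$, so
$$\frac{w}{\alpha n}-\frac wp=\frac{w(p-\alpha n)}{\alpha np}<1 .$$
Therefore
$$q-r<(\beta n+1)-\Big(\frac wp-1\Big)<\Phi n+3 ,$$
and so $q-r\le\lceil\Phi n\rceil+2$. ∎

## 6. Proof of Theorem 3

We use induction on $n$.

First suppose that one of the three counts is zero, say $x=0$. This includes the case $n=1$. The graph $K_{n,n}$ decomposes into $n$ perfect matchings, and $y,z<n$. So $G[A,C]$ and $G[B,C]$ both have perfect matchings. Since $G[A,B]$ is complete, these matchings combine into $n$ disjoint triangles, as in [6, Proposition 4.1]. From now on assume $x,y,z\ge1$.

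Suppose that some triangle meets non-edges of all three types. Deleting its vertices decreases each of $x,y,z$ and decreases none of $n-x$, $n-y$, $n-z$, so we are done by induction. We may therefore assume:

$(\dagger)$ *No triangle meets non-edges of all three types.*

Call a vertex *mixed* if it has non-neighbours in both other parts. A mixed vertex exists. To see this, choose $a\in A$ in a non-edge of type $AB$, $b\in B$ in one of type $BC$, and $c\in C$ in one of type $AC$. By $(\dagger)$, one of $ab$, $bc$, $ca$ is a non-edge. Then $b$, $c$ or $a$, respectively, is mixed.

**Claim.** *A mixed vertex is non-adjacent to both ends of every non-edge between the other two parts.*

To prove this, let $a\in A$ be mixed. Its neighbourhoods in $B$ and $C$ have sizes at least $n-x$ and $n-y$. Since $(n-x)(n-y)>z$, the vertex $a$ lies in a triangle $abc$. By $(\dagger)$, neither $b$ nor $c$ meets a non-edge of type $BC$. So $b$ is adjacent to all of $C$, and $c$ is adjacent to all of $B$. Hence every neighbour of $a$ lies in a triangle with $a$. By $(\dagger)$ again, no neighbour of $a$ meets a non-edge of type $BC$. This proves the claim.

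By symmetry, assume that $A$ contains a mixed vertex. By the claim, both ends of every non-edge of type $BC$ are mixed. As $z\ge1$, both $B$ and $C$ contain mixed vertices. Applying the claim to these shows that both ends of every non-edge are mixed. The claim also shows that any two mixed vertices in different parts are non-adjacent.

Thus the non-edges form a complete tripartite graph on the mixed vertices. Let its part sizes be $1\le i\le j\le l$. Then $x,y,z$ are $ij,il,jl$ in some order.

If $i+j+l\le n$, partition $V(G)$ into $n$ triples, each having one vertex from each part and at most one mixed vertex. Every such triple is a triangle, and we are done.

Otherwise $jl+1\le n\le i+j+l-1$, and so
$$j-1\ \le\ (j-1)(l-1)\ \le\ n-j-l\ \le\ i-1\ \le\ j-1 .$$
Equality holds throughout, so $i=j$ and $n=jl+1$. But then $(n-il)(n-jl)=1\le ij$, contradicting the hypothesis. ∎
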